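\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,array}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\rg}{\mathrm{g}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Quadratic integrable systems\\ and\\ conformally equivariant quantization}
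\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duval and Valent proved that conformally equivariant quantization preserves the integrability of the dual Moser system, and asked which systems of second-order Killing tensors on a conformally flat manifold share this property. We give necessary and sufficient conditions, in every dimension $n\geq3$, every signature, and for every density weight. For St\"ackel systems, integrability always persists at the two weights of the Yamabe operator. At any other weight, half-densities included, it persists if and only if Robertson's condition holds, provided $n\neq6$; in dimension six this equivalence is false. Among Levi-Civita metrics with simple, non-constant eigenvalues, we show that conformal flatness is necessary as well as sufficient.
\end{abstract}

\noindent
\textbf{Keywords:} Killing tensors, St\"ackel systems, Robertson condition, conformally equivariant quantization, quantum integrability.

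\tableofcontents

\section{Introduction}

In \cite{DV2}, Duval and Valent found an integrable geodesic flow on $S^n$, the dual Moser system. They showed that its first integrals become commuting operators on half-densities under the conformally equivariant quantization of \cite{DLO,DO}. Separate computations gave the same result for the Neumann-Uhlenbeck system, and the opposite one for the Jacobi-Moser system. Their article closes by asking under which conditions an integrable system of second-order Killing tensors on a conformally flat manifold stays integrable when so quantized. We determine these conditions here.

Two lines of earlier work bear on the question:
\begin{itemize}
\item
Carter's prescription \cite{Car,DV1}. Benenti, Chanu and Rastelli \cite{BCR} proved that it preserves the integrability of a St\"ackel system exactly under a \textit{pre-Robertson} condition, which follows from that of Robertson \cite{Rob,Eis}. The two conditions agree for a class of St\"ackel matrices with monomial entries \cite{BDSS}. Kress and Matveev \cite{KM} recently quantized all St\"ackel systems, by using a volume form adapted to the separating coordinates.
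\item
Symmetries of the Yamabe operator, studied by Eastwood \cite{Eas}, Michel \cite{Mic}, and Michel, Radoux and \v{S}ilhan \cite{MRS}. By \cite{MRS}, a Killing tensor of a conformally flat metric, quantized at the weight $(n-2)/(2n)$, commutes with the Yamabe operator. The related problem of $R$-separation is treated in \cite{CCM}.
\end{itemize}
We connect the two, and we compute the commutator of two arbitrary Poisson-commuting Killing tensors, neither of which need be the metric.

\subsection{Prolegomena}

Let $(M,\rg)$ be a connected pseudo-Riemannian manifold of dimension $n\geq3$. We call \textit{quadratic system} a family of Poisson-commuting functions on $T^*M$,
\begin{equation}\label{System}
I_\alpha=K_\alpha^{ij}\xi_i\xi_j+W_\alpha,
\qquad\alpha=1,\ldots,m,
\qquad K_1=\rg^{-1}.
\end{equation}
The $K_\alpha$ are then Killing tensors, and $H=I_1$ is the Hamiltonian. Liouville integrability is the case of $m=n$ independent functions, but we will not need to assume it.

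For $\lambda\in\bbR$, let $\cQ_\lambda=\cQ_{\lambda,\lambda}$ be the conformally equivariant quantization on $\lambda$-densities, which we identify with functions by means of $|\vol_\rg|^\lambda$. The system is \textit{$\cQ_\lambda$-integrable} if the operators $\cQ_\lambda(I_\alpha)$ commute pairwise. It is \textit{Carter-integrable} if the operators $\widehat I_\alpha=-\nabla_i\circ K_\alpha^{ij}\circ\nabla_j+W_\alpha$ do. Put
\begin{equation}\label{kappa}
\lambda_\pm=\frac{n\pm2}{2n},
\qquad
\kappa_\lambda=\frac{n^2(1-2\lambda)^2-4}{n^2-4}.
\end{equation}
Thus $\kappa_\lambda$ vanishes precisely at the \textit{Yamabe weights} $\lambda_\pm$, and $\kappa_{1/2}=-4/(n^2-4)$.

Suppose $\rg$ is (locally) conformally flat. In a conformally flat chart, the trace-free part of a Killing tensor $K$ is a conformal Killing tensor. It therefore corresponds \cite{Eas} to a constant tensor $\bbK$ on $\bbR^{n+2}$ with the symmetries of a Weyl tensor. Two such tensors define a skew matrix, i.e., a conformal vector field,
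\begin{equation}\label{diamond}
(\bbK\diamond\bbL)^{AB}=\bbK^{A}{}_{CDE}\,\bbL^{BCDE}-\bbK^{B}{}_{CDE}\,\bbL^{ACDE}.
\end{equation}

The system is \textit{St\"ackel} if $m=n$ and, near each point of a dense open set, there are coordinates and an invertible matrix $S$ such that
\begin{equation}\label{Stackel}
\sum_{\alpha=1}^nS_{i\alpha}(x^i)\,I_\alpha=\xi_i^2+v_i(x^i),\qquad i=1,\ldots,n.
\end{equation}
\textit{Robertson's condition} says that $R_{ij}=0$ for $i\neq j$ in these coordinates.

The three systems of \cite{DV2} are St\"ackel. Their metrics have the normal form found by Levi-Civita \cite{LC} in his study of projective equivalence, when the eigenvalues are simple and non-constant:
\begin{equation}\label{LC}
\rg=\sum_{i=1}^n\frac{U'(x^i)}{\varphi_i(x^i)}\,(dx^i)^2,
\qquad
U(z)=\prod_{j=1}^n(z-x^j).
\end{equation}
Here the $x^i$ range over disjoint open intervals, and the $\varphi_i$ are smooth and nowhere zero. The first integrals are, up to St\"ackel potentials, the coefficients of the polynomial
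\begin{equation}\label{Gz}
G_z=\sum_{i=1}^n\rg^{ii}\prod_{j\neq i}(z-x^j)\,\xi_i^2.
\end{equation}

\subsection{Main results}

Our first theorem applies to every quadratic system on a conformally flat manifold. In it, $[K,L]=KL-LK$ is a commutator of endomorphisms.

\begin{thm}\label{ThmGeneral}
Let $(M,\rg)$ be conformally flat. For every quadratic system and every $\lambda$,
\begin{equation}\label{Master}
[\cQ_\lambda(I_\alpha),\cQ_\lambda(I_\beta)]
=\kappa_\lambda\,[\widehat I_\alpha,\widehat I_\beta]+(1-\kappa_\lambda)\,X_{\alpha\beta},
\end{equation}
where $X_{\alpha\beta}$ is a Killing vector field on $M$ preserving $H$, and $X_{\alpha\beta}=c\,\bbK_\alpha\diamond\bbK_\beta$ with a universal constant $c\neq0$. Moreover:

(i) If $\lambda=\lambda_\pm$, the system is $\cQ_\lambda$-integrable iff $\bbK_\alpha\diamond\bbK_\beta=0$ for all $\alpha,\beta$.

(ii) If $\lambda\neq\lambda_\pm$, it is $\cQ_\lambda$-integrable iff, for all $\alpha,\beta$,
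\begin{equation}\label{Criterion}
\nabla_j[K_\alpha,\Ric]^{jk}=0
\qquad\text{and}\qquad
X_{\alpha\beta}+\frac{n-2}{2(n-1)}\,\kappa_\lambda\,[K_\alpha,K_\beta]\nabla R=0.
\end{equation}
\end{thm}

This is the content of Propositions \ref{ProAffine}, \ref{ProYamabe} and \ref{ProCriterion}. The vector fields $X_{\alpha\beta}$ disappear in two large classes of systems.

\begin{thm}\label{ThmVanishing}
Let $(M,\rg)$ be conformally flat, and assume one of the following:

(a) the system is St\"ackel;

(b) $\rg$ is Riemannian, and every first integral of $H$ that is linear in the momenta Poisson-commutes with all the $I_\alpha$.

\noindent
Then all $X_{\alpha\beta}$ vanish. Hence the system is $\cQ_{\lambda_\pm}$-integrable and, for $\lambda\neq\lambda_\pm$, it is $\cQ_\lambda$-integrable iff it is Carter-integrable.
\end{thm}

See Propositions \ref{ProRiemannian} and \ref{ProStackel}. Condition (b) holds for every Riemannian Liouville-integrable system, unless $H$ has an extra linear integral functionally independent of $I_1,\ldots,I_n$. For St\"ackel systems, the answer can be read off the Ricci tensor.

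\begin{thm}\label{ThmRobertson}
Consider a St\"ackel system on a conformally flat manifold. Robertson's condition implies $\cQ_\lambda$-integrability for all $\lambda$. If $n\neq6$ and $\lambda\neq\lambda_\pm$, it is also necessary for $\cQ_\lambda$-integrability. If $n=6$, it is not necessary.
\end{thm}

This follows from Propositions \ref{ProRobertson} and \ref{ProSix}. The formula for $\cQ_\lambda$ makes sense for any metric, and our last theorem does not assume conformal flatness.

\begin{thm}\label{ThmLC}
For the system (\ref{LC}), (\ref{Gz}), the following are equivalent:

(i) it is $\cQ_\lambda$-integrable for one $\lambda\neq0,1$;

(ii) it is $\cQ_\lambda$-integrable for all $\lambda$;

(iii) $\rg$ is conformally flat;

(iv) the $\varphi_i$ are restrictions of a single polynomial of degree at most $n+2$.
\end{thm}

The equivalence of (iii) and (iv) belongs to the classical theory of cyclidic coordinates (cf.\ \cite{Boc}); what is new is their equivalence with (i) and (ii). The quantum integrability theorem of \cite{DV2} is the case $\lambda=\half$ and $\varphi_i(z)=-4z\prod_{\nu=0}^n(z-a_\nu)$.

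\subsection{Plan of the article}

Section \ref{SecCommutators} establishes the commutator formula and treats Riemannian systems. Section \ref{SecStackel} deals with St\"ackel systems and the special role of dimension six. In Section \ref{SecMoser} we prove Theorem \ref{ThmLC} and return to the dual Moser system. Section \ref{SecConclusion} states what we have left open.

\section{Quantum commutators}\label{SecCommutators}

\subsection{Dependence on the weight}

Put
\[
t_\lambda=\frac{n^2\lambda(1-\lambda)}{(n+1)(n+2)},
\qquad
t_*=t_{\lambda_\pm}=\frac{n-2}{4(n+1)},
\]
so that $\kappa_\lambda=1-t_\lambda/t_*$. We specialize the formula of Duval and Ovsienko to equal weights, with the sign convention of \cite{DV2}.

\begin{thm}[\cite{DO}]
One has $\cQ_\lambda(W)=W$ for functions on $M$ and, for $P=P^{ij}\xi_i\xi_j$,
\begin{equation}\label{DO}
\begin{aligned}
-\cQ_\lambda(P)={}&P^{ij}\nabla_i\nabla_j+\big(\beta_1\nabla_iP^{ij}+\beta_2\nabla^j\Tr P\big)\nabla_j\\
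&+\beta_3\nabla_i\nabla_jP^{ij}+\beta_4\Delta\Tr P+\beta_5R_{ij}P^{ij}+\beta_6R\,\Tr P,
\end{aligned}
\end{equation}
where
\begin{gather*}
\beta_1=\frac{2(n\lambda+1)}{n+2},\qquad
\beta_2=\frac{n(2\lambda-1)}{2(n+2)},\qquad
\beta_3=\frac{n\lambda(n\lambda+1)}{(n+1)(n+2)},\\
\beta_4=\frac{n\lambda(2n\lambda-n+1)}{2(n+1)(n+2)},\qquad
\beta_5=-\frac{n+2}{n-2}\,t_\lambda,\qquad
\beta_6=\frac{2t_\lambda}{(n-1)(n-2)}.
\end{gather*}
For any metric $\rg$, the resulting operator on $\lambda$-densities depends only on the conformal class of $\rg$.
\end{thm}

A Killing tensor satisfies $\nabla^j\Tr K=-2\nabla_iK^{ij}$. Since $\beta_1-2\beta_2=1$ and $2\beta_4-\beta_3=-t_\lambda$, Equation (\ref{DO}) reduces to
\begin{equation}\label{QKilling}
\cQ_\lambda(K)=\widehat K+t_\lambda\,\psi(K),
\end{equation}
with
\begin{equation}\label{psi}
\psi(K)=\half\Delta\Tr K+\frac{n+2}{n-2}\,R_{ij}K^{ij}-\frac{2R\,\Tr K}{(n-1)(n-2)}.
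\end{equation}
For $\lambda=\half$ this is the formula used in \cite{DV2}, while $\lambda=0,1$ gives Carter's prescription. Note that $\psi(\rg^{-1})=\frac{n+1}{n-1}R$, so that $\cQ_{\lambda_\pm}(\rg^{-1})$ is the Yamabe operator.

For a vector field $Z$, write $\cL_Z=Z^j\nabla_j+\half(\nabla_jZ^j)$. If $Z$ is Killing, $\cL_Z$ is just $Z$. In the rest of this section, $I=K+W$ and $I'=L+W'$ are two members of a quadratic system.

\begin{pro}\label{ProAffine}
One has $[\cQ_\lambda(I),\cQ_\lambda(I')]=\cL_{Z_\lambda}$, where the vector field $Z_\lambda$ does not depend on the potentials, and
\begin{equation}\label{Zlambda}
Z_\lambda=Z_0-2t_\lambda\big(K\nabla\psi(L)-L\nabla\psi(K)\big).
\end{equation}
In particular $Z_\lambda=\kappa_\lambda Z_0+(1-\kappa_\lambda)X$, with $X=Z_{\lambda_\pm}$.
\end{pro}

\begin{proof}
The relation $\{I,I'\}=0$ means that $\{K,L\}=0$ and $K\nabla W'=L\nabla W$. The operator $[\widehat K,\widehat L]$ is real, formally skew-adjoint, and of order at most two. Hence it is of the form $\cL_{Z_0}$. Since $[\widehat K,u]=-2\cL_{K\nabla u}$ for any function $u$, the potentials cancel and (\ref{Zlambda}) follows from (\ref{QKilling}). The last assertion holds because $Z_\lambda$ is an affine function of $t_\lambda$.
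\end{proof}

\subsection{The Yamabe weights}

Let $\rg_0$ be the flat metric on $\bbR^n$, of any signature, $\Delta_0$ its Laplacian, and $\fg$ its conformal Lie algebra, with Killing form $\la\cdot,\cdot\ra$. Let $\cK_s$ be the space of trace-free conformal Killing tensors of valence $s$; local solutions extend to polynomial ones on $\bbR^n$. We write $\equiv$ for equality modulo operators of the form $P\circ\Delta_0$. We use the following results of Eastwood \cite[Theorems 1--3 and Proposition 1]{Eas}.
\begin{itemize}
\item
The $\cK_s$ are self-dual, absolutely irreducible, pairwise non-isomorphic $\fg$-modules. One has $\cK_1=\fg$, and $\cK_2$ is the space of Weyl tensors on $\bbR^{n+2}$.
\item
There is an equivariant map $Y\mapsto\cD_Y$ from $\cK_s$ to operators on $\lambda_-$-densities, with $\Delta_0\cD_Y\equiv0$. For $s=1$ it is the Lie derivative, and for $s=2$,
\begin{equation}\label{EastwoodD}
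\cD_Y=Y^{ij}\partial_i\partial_j+\frac{n}{n+2}(\partial_iY^{ij})\partial_j+\frac{n(n-2)}{4(n+1)(n+2)}(\partial_i\partial_jY^{ij}).
\end{equation}
\item
The classes of these operators modulo $\equiv$ form an algebra $\cA=\bigoplus_{s\geq0}\cK_s$, generated by $\fg$. There is a constant $a\neq0$ such that, for $Y,Y'\in\fg$,
\begin{equation}\label{Joseph}
\cD_Y\cD_{Y'}-\tfrac12\cD_{[Y,Y']}-a\la Y,Y'\ra\in\cK_2\subset\cA.
\end{equation}
\end{itemize}

\begin{pro}\label{ProYamabe}
Let $\rg$ be conformally flat. Then $\cQ_{\lambda_\pm}(H)$ commutes with $\cQ_{\lambda_\pm}(I)$. The vector field $X$ is Killing and preserves $H$. There is a universal constant $c'\neq0$ such that, in any conformally flat chart,
\begin{equation}\label{Pairing}
\la Y,X\ra=c'\,(Y\cdot\bbK)_{ABCD}\,\bbL^{ABCD}\qquad\text{for all }Y\in\fg.
\end{equation}
Equivalently, $X=c\,\bbK\diamond\bbL$ with a universal $c\neq0$.
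\end{pro}

The first assertion is due to Michel, Radoux and \v{S}ilhan \cite{MRS}; we recover it along the way.

\begin{proof}
By (\ref{QKilling}) we may take $\lambda=\lambda_-$. In a conformally flat chart, we compute $\cQ=\cQ_{\lambda_-}$ using the metric $\rg_0$. Write $K=K_0+u\,\rg_0^{-1}$ with $K_0$ trace-free, and likewise for $L$. At this weight $\beta_1+n\beta_2=\beta_3+n\beta_4=0$, and $\beta_1,\beta_3$ are the coefficients in (\ref{EastwoodD}). Therefore $\cQ(K)=-\cD_{K_0}-u\Delta_0$, whence
\begin{equation}\label{ModDelta}
[\cQ(K),\cQ(L)]\equiv[\cD_{K_0},\cD_{L_0}].
\end{equation}
If $L=\rg^{-1}$, then $L_0=0$. The commutator is then of the form $P\circ\Delta_0$ and of order at most one, so it vanishes. Thus $\cQ(H)$ commutes with $\cQ(I)$ and $\cQ(I')$, hence with $\cL_X$ by the Jacobi identity. The principal symbol of this last relation shows that $X$ is Killing. Then $X$ commutes with the Yamabe operator, and so $X(W_1)=0$. Equation (\ref{ModDelta}) now reads $[\cD_{K_0},\cD_{L_0}]=\cD_X$ in $\cA$.

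Let $T:\cA\to\cK_0=\bbR$ be the projection, a standard tool in the study of this algebra (see, e.g., \cite{JM}). It is $\fg$-invariant and $\fg$ generates $\cA$, so $T$ vanishes on all commutators. By Schur's lemma, $T(\cD_{K_0}\cD_{L_0})=b\,\bbK_{ABCD}\bbL^{ABCD}$ on $\cK_2\times\cK_2$, for some constant $b$. Using (\ref{Joseph}), we obtain
\[
a\la Y,X\ra=T\big(\cD_Y[\cD_{K_0},\cD_{L_0}]\big)=T\big([\cD_Y,\cD_{K_0}]\cD_{L_0}\big)
=b\,(Y\cdot\bbK)_{ABCD}\bbL^{ABCD}.
\]
This is (\ref{Pairing}), with $c'=b/a$. The four terms of $Y\cdot\bbK$ contribute equally to the contraction, which is therefore a fixed nonzero multiple of $\la Y,\bbK\diamond\bbL\ra$.

It remains to see that $b\neq0$. The radical of the form $T(xy)$ is a two-sided ideal of $\cA$, and it is proper since $T(1)=1$. If $b=0$ it contains $\cK_2$, because distinct $\cK_s$ are orthogonal. Let $Y$ be the dilation, and let $Y'$ be a linear infinitesimal isometry of $\rg_0$ with $\la Y',Y'\ra\neq0$. They commute and are orthogonal. In the quotient algebra, (\ref{Joseph}) says that $\cD_Y^2$ and $\cD_{Y'}^2$ are nonzero scalars while $\cD_Y\cD_{Y'}=0$. This is impossible.
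\end{proof}

\subsection{The other weights}

We need Carter's formula \cite{Car} (see also \cite{DV1}): for a Killing tensor $K$, the commutator $[\Delta,\widehat K]$ is a nonzero constant multiple of $(\nabla_j[K,\Ric]^{jk})\nabla_k$.

\begin{pro}\label{ProCriterion}
If $\rg$ is conformally flat and $\lambda\neq\lambda_\pm$, then $\cQ_\lambda$-integrability is equivalent to (\ref{Criterion}).
\end{pro}

\begin{proof}
For the pair $(H,I_\alpha)$ we have $X=0$, so that $Z_\lambda=\kappa_\lambda Z_0$. By Carter's formula, $\cQ_\lambda(H)$ commutes with $\cQ_\lambda(I_\alpha)$ iff the first equation in (\ref{Criterion}) holds. Assume this for all $\alpha$. Then (\ref{Zlambda}), applied to the same pair, gives
\[
\nabla\psi(K_\alpha)=K_\alpha\nabla\psi(\rg^{-1})=\frac{n+1}{n-1}\,K_\alpha\nabla R.
\]
For the pair $(I_\alpha,I_\beta)$, Equation (\ref{Zlambda}) now yields
\[
Z_\lambda=X_{\alpha\beta}+2(t_*-t_\lambda)\,\frac{n+1}{n-1}\,[K_\alpha,K_\beta]\nabla R.
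\]
Since $t_*-t_\lambda=\kappa_\lambda t_*$, this is the left hand side of the second equation in (\ref{Criterion}).
\end{proof}

\subsection{Riemannian systems}

\begin{pro}\label{ProRiemannian}
Let $\rg$ be Riemannian and conformally flat. If $X$ preserves $K$ and $L$, then $X=0$. In particular, all $X_{\alpha\beta}$ vanish under condition (b) of Theorem \ref{ThmVanishing}.
\end{pro}

\begin{proof}
Here $\fg=\mathfrak{so}(n+1,1)$, and $X\cdot\bbK=X\cdot\bbL=0$. Let $X=X_e+X_h+X_n$ be the Jordan decomposition into commuting elliptic, hyperbolic and nilpotent parts. Each part annihilates $\bbK$, and the three parts are mutually orthogonal. Taking $Y=X_e$ and $Y=X_h$ in (\ref{Pairing}) gives $\la X_e,X_e\ra=\la X_h,X_h\ra=0$. Hence $X_e=X_h=0$, and $X$ is nilpotent.

Suppose $X\neq0$, and complete it to an $\mathfrak{sl}_2$-triple $(X,h,Y)$, so that $\la X,Y\ra\neq0$. A nonzero nilpotent element of $\mathfrak{so}(n+1,1)$ has Jordan type $(3,1,\ldots,1)$. Thus $h$ has only even eigenvalues on $\bbR^{n+2}$, and therefore on $\cK_2$. The tensor $\bbK$ is a sum of highest weight vectors $e$, of even weights. If the weight is zero, then $Y\cdot e=0$. If it is at least two, then $Y\cdot e$ is a multiple of $XY^2\cdot e$. So $Y\cdot\bbK$ lies in the image of $X$, which is orthogonal to $\bbL\in\ker X$. By (\ref{Pairing}) we get $\la Y,X\ra=0$, a contradiction.

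The last statement follows since $X_{\alpha\beta}$ is a linear first integral of $H$.
\end{proof}

\begin{rmk}
The Killing fields $X_{\alpha\beta}$ do not depend on the potentials, and they vanish on $M$ as soon as they vanish on an open set. It is therefore enough that (b) hold on some open subset, for some choice of potentials keeping the system in involution.
\end{rmk}

\section{St\"ackel systems}\label{SecStackel}

\subsection{Separated form of the operators}

We work on a coordinate box where (\ref{Stackel}) holds, and suspend the summation convention. Let $A=S^{-1}$, so that $K_\alpha=\sum_iA^i_\alpha\xi_i^2$ and $\rg^{ii}=A^i_1$. Differentiating $A=S^{-1}$ gives
\begin{equation}\label{dA}
\partial_jA^i_\alpha=-A^j_\alpha\,C^i_j,
\qquad
C^i_j=\sum_\beta S'_{j\beta}A^i_\beta.
\end{equation}
The next lemma is a slight sharpening of \cite[Theorems 1 and 2]{KM}.

\begin{lem}\label{LemSeparated}
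Let $w_1,\ldots,w_n$ be arbitrary functions, and put $E_\alpha=\sum_iA^i_\alpha(-\partial_i^2+w_i)$. The following are equivalent: the $E_\alpha$ commute pairwise; $E_1$ commutes with every $E_\alpha$; each $w_i$ depends on $x^i$ only.
\end{lem}

\begin{proof}
Put $T_i=-\partial_i^2+w_i$. By (\ref{dA}), both $\partial_jA^i_\beta$ and $\partial_j^2A^i_\beta$ are equal to $A^j_\beta$ times a function independent of $\beta$. So $E_\alpha E_\beta-\sum_{i,j}A^j_\alpha A^i_\beta T_jT_i$ is symmetric in $\alpha,\beta$, and
\[
[E_\alpha,E_\beta]=\sum_{i,j}A^j_\alpha A^i_\beta\,[T_j,T_i].
\]
The third condition thus implies the first, which implies the second. If the second holds, the invertibility of $A$ gives $\sum_j\rg^{jj}[T_j,T_i]=0$ for each $i$. For $j\neq i$, the coefficient of $\partial_j$ in this sum is $-2\rg^{jj}\partial_jw_i$.
\end{proof}

Let $D=\det S$, and define $\rho>0$ by $\rho^4=|\det\rg|/D^2$. The cofactor $DA^i_\alpha$ does not depend on $x^i$. Hence $\widehat K_\alpha=-\sum_iA^i_\alpha\,\rho^{-2}\partial_i\circ\rho^2\partial_i$, and (\ref{QKilling}) gives
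\begin{equation}\label{Conjugate}
\rho\circ\cQ_\lambda(I_\alpha)\circ\rho^{-1}=\sum_iA^i_\alpha(-\partial_i^2+w_i),
\quad
w_i=v_i+\frac{\partial_i^2\rho}{\rho}+t_\lambda\sum_\beta S_{i\beta}\,\psi(K_\beta).
\end{equation}
With $\lambda=0$, Lemma \ref{LemSeparated} shows that the system is Carter-integrable iff
\begin{equation}\label{PreRobertson}
\partial_j\left(\frac{\partial_i^2\rho}{\rho}\right)=0\qquad\text{for all }i\neq j.
\end{equation}
This is the pre-Robertson condition of \cite{BCR}.

\begin{pro}\label{ProStackel}
Every St\"ackel system on a conformally flat manifold is $\cQ_{\lambda_\pm}$-integrable; that is, all $X_{\alpha\beta}$ vanish.
\end{pro}

\begin{proof}
By Proposition \ref{ProYamabe}, $\cQ_{\lambda_\pm}(H)$ commutes with each $\cQ_{\lambda_\pm}(I_\alpha)$. Apply Lemma \ref{LemSeparated} to (\ref{Conjugate}).
\end{proof}

\subsection{Robertson's condition}

We say that a smooth function on a rectangle has \textit{rank at most two} if it is of the form $a_1(x)b_1(y)+a_2(x)b_2(y)$. The following lemma is the source of the exceptional dimension.

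\begin{lem}\label{LemRank}
Let $D,N,\rho$ be nowhere vanishing functions of rank at most two, and let $\mu\neq0,\pm1$ be a real number. If
\[
\partial_x\partial_y\log|D/N|=\mu\,\partial_x\partial_y\log|\rho|,
\]
then $\partial_x\partial_y\log|\rho|=0$.
\end{lem}

\begin{proof}
Denote Wronskians by $\mathrm{Wr}$. If $\rho=a_1b_1+a_2b_2$, then
\[
\rho^2\,\partial_x\partial_y\log|\rho|=\mathrm{Wr}(a_1,a_2)\,\mathrm{Wr}(b_1,b_2).
\]
Suppose this is nonzero somewhere. On a smaller rectangle, $a_1$ and $b_2$ do not vanish, $s=a_2/a_1$ and $t=-b_1/b_2$ are coordinates, and $\rho=a_1b_2\,(s-t)$. After multiplying $N$ by functions of one variable, the hypothesis reads $D=\phi N$, with $\phi=|t-s|^\mu$.

Write $N=p_1(s)q_1(t)+p_2(s)q_2(t)$ and $D=p_3(s)q_3(t)+p_4(s)q_4(t)$. For each $s$, the functions $\phi q_1,\phi q_2,q_3,q_4$ of $t$ are linearly dependent, so their Wronskian vanishes. Divided by $\phi^2$, this Wronskian is a polynomial of degree at most four in $1/(t-s)$, whose coefficients depend on $t$ only. Expand it along the first two columns. The term of degree four comes only from the minor formed by their second and third derivatives, and it equals
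\[
\frac{3\phi''^2-2\phi'\phi'''}{\phi^2}\,\mathrm{Wr}(q_1,q_2)\,\mathrm{Wr}(q_3,q_4)
=\frac{\mu^2(\mu^2-1)}{(t-s)^4}\,\mathrm{Wr}(q_1,q_2)\,\mathrm{Wr}(q_3,q_4).
\]
Since $s$ ranges over an interval, all the coefficients vanish. So one of these two Wronskians vanishes on a subinterval, where $N$ or $D$ is then a product $p(s)q(t)$.

It follows that $|t-s|^\nu$ has rank at most two, for $\nu=\mu$ or $\nu=-\mu$. Differentiate twice in $s$. As $\nu\neq0,1$, the three functions $|t-s|^\nu$, $|t-s|^{\nu-1}$, $|t-s|^{\nu-2}$ of $t$ lie in a space of dimension two, which is absurd.
\end{proof}

Put $\ell_k=\log|\rg_{kk}|$. From (\ref{dA}) we get $\partial_jC_i^k=-C_i^jC_j^k$ for $i\neq j$, and hence the classical relations \cite{Eis}
\begin{equation}\label{Eisenhart}
\partial_i\partial_j\ell_k=\partial_i\ell_k\,\partial_j\ell_k-\partial_j\ell_i\,\partial_i\ell_k-\partial_i\ell_j\,\partial_j\ell_k,
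\qquad i\neq j.
\end{equation}
For any diagonal metric and distinct $i,j,k$, the component $R^k{}_{ikj}$ is $-\half\partial_i\partial_j\ell_k$ minus one quarter of the right hand side of (\ref{Eisenhart}). For a St\"ackel metric, then,
\begin{equation}\label{Riem}
R^k{}_{ikj}=-\tfrac34\,\partial_i\partial_j\ell_k,\qquad i,j,k\text{ distinct}.
\end{equation}

\begin{pro}\label{ProRobertson}
For a conformally flat St\"ackel metric, Robertson's condition implies (\ref{PreRobertson}). If $n\neq6$, the two conditions are equivalent.
\end{pro}

\begin{proof}
Fix $i\neq j$. We have $\rg_{kk}=D/N_k$, where the cofactor $N_k$ does not depend on $x^k$. Thus $\partial_i\partial_j\ell_i=\partial_i\partial_j\ell_j=\partial_i\partial_j\log|D|$, and the definition of $\rho$ gives
\[
4\,\partial_i\partial_j\log\rho=\sum_{k\neq i,j}\partial_i\partial_j\ell_k.
\]
By (\ref{Riem}), $R_{ij}=-3\,\partial_i\partial_j\log\rho$. So Robertson's condition means that $\rho$ is a product of functions of one variable, which implies (\ref{PreRobertson}).

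Since the Weyl tensor vanishes, $R^k{}_{ikj}=R_{ij}/(n-2)$ for each $k\neq i,j$. Choosing one such $k$, we obtain
\begin{equation}\label{Key}
\partial_i\partial_j\log|D/N_k|=\partial_i\partial_j\ell_k=\frac{4}{n-2}\,\partial_i\partial_j\log\rho.
\end{equation}
Freeze all the coordinates except $x^i$ and $x^j$. Each of the determinants $D$ and $N_k$ is then a fixed decomposable two-form evaluated on two rows, one depending on $x^i$ and the other on $x^j$. Both therefore have rank at most two. If (\ref{PreRobertson}) holds, $\rho$ solves a linear second-order equation in $x^i$ whose coefficients do not depend on $x^j$, so it has rank at most two as well. For $n\neq6$, Lemma \ref{LemRank} applies to (\ref{Key}) with $\mu=4/(n-2)$, and yields $R_{ij}=0$.
\end{proof}

\subsection{Liouville metrics and dimension six}

Consider the conformally flat metric
\begin{equation}\label{Liouville}
\rg=\Omega\sum_{i=1}^n(dx^i)^2,\qquad\Omega=\sum_{i=1}^n\omega_i(x^i)>0,
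\end{equation}
with the integrals $H=\Omega^{-1}\sum_i\xi_i^2$ and $I_\alpha=\xi_\alpha^2-\omega_\alpha H$, for $\alpha=2,\ldots,n$. This is a St\"ackel system with $|D|=\Omega$. Hence
\[
\rho=\Omega^{(n-2)/4},\qquad R_{ij}=\frac{3(n-2)}{4}\,\frac{\omega_i'\,\omega_j'}{\Omega^2}\quad(i\neq j).
\]

\begin{pro}\label{ProSix}
For $n=6$ and $\Omega=x^1+\cdots+x^6$, the system (\ref{Liouville}) is $\cQ_\lambda$-integrable for all $\lambda$, and it violates Robertson's condition.
\end{pro}

\begin{proof}
Here $\rho=\Omega$ is linear, so (\ref{PreRobertson}) holds and Theorem \ref{ThmVanishing} applies. On the other hand, $R_{12}=3/\Omega^2$.
\end{proof}

Theorem \ref{ThmRobertson} now follows from Theorem \ref{ThmVanishing} and the last two propositions.

\begin{rmk}
Take the $\omega_i$ periodic, with $\omega_1$ and $\omega_2$ non-constant. We obtain a system on the torus for which (\ref{PreRobertson}) fails: by Proposition \ref{ProRobertson} if $n\neq6$, and because $\partial_2(\omega_1''/\Omega)\not\equiv0$ if $n=6$. In each dimension $n\geq3$, the two Yamabe weights are thus the only ones that quantize all conformally flat St\"ackel systems. In particular, half-densities do not.
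\end{rmk}

\section{The dual Moser system and its relatives}\label{SecMoser}

\subsection{Levi-Civita metrics}

For the metric (\ref{LC}), the St\"ackel relations are $G_z|_{z=x^i}=\varphi_i\,\xi_i^2$, and $\rho=\prod_i|\varphi_i|^{1/4}$. We have $\partial_i\ell_j=1/(x^i-x^j)$ for $i\neq j$. By (\ref{Riem}), Robertson's condition holds, and the curvature is determined by the sectional curvatures $k_{ij}$ of the coordinate planes. For a diagonal metric these are given by
\[
-4k_{ij}=\sum_{r\neq i,j}\rg^{rr}\partial_r\ell_i\,\partial_r\ell_j
+\Big[\rg^{ii}\big(2\partial_i^2\ell_j+(\partial_i\ell_j)^2-\partial_i\ell_i\,\partial_i\ell_j\big)+(i\leftrightarrow j)\Big].
\]
In our case, the term containing $\rg^{rr}$ equals $\partial_i\partial_j\rg^{rr}$ for every $r$, so that
\begin{equation}\label{Sectional}
k_{ij}=-\tfrac14\,\partial_i\partial_j\Phi,
\qquad
\Phi=\sum_{r=1}^n\frac{\varphi_r(x^r)}{U'(x^r)}.
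\end{equation}
Let $h_e$ be the complete symmetric polynomial of degree $e$, with $h_e=0$ for $e<0$. If all $\varphi_r(z)=z^d$, then $\Phi=h_{d-n+1}(x)$, and
\begin{equation}\label{kmonomial}
k_{ij}=-\tfrac14\,h_{d-n-1}(x^1,\ldots,x^n,x^i,x^j).
\end{equation}

\begin{lem}\label{LemPsi}
For $\lambda\neq0,1$, the system (\ref{Gz}) is $\cQ_\lambda$-integrable iff, for each $i$, the function
\begin{equation}\label{Psi}
\Psi_i=-\frac14\Lambda'(x^i)+U'(x^i)\left[\frac{n+2}{n-2}\sum_{j\neq i}k_{ij}-\frac{4}{(n-1)(n-2)}\sum_{j<l}k_{jl}\right]
\end{equation}
depends on $x^i$ only. Here $\Lambda(z)$ is the polynomial of degree less than $n$ such that $\Lambda(x^r)=\varphi_r'(x^r)$ for all $r$.
\end{lem}

\begin{proof}
By Lemma \ref{LemSeparated} and (\ref{Conjugate}), it suffices to show that $\Psi_i=\psi(G_z)|_{z=x^i}$. We have $\Tr\,G_z=U'(z)$ and
\[
\Delta=\sum_r\frac{1}{U'(x^r)}\Big(\varphi_r\partial_r^2+\half\varphi_r'\partial_r\Big).
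\]
As $U(z)$ is affine in each $x^r$, Lagrange's formula gives $\Delta U(z)=-\half\Lambda(z)$. Hence $\half\Delta\Tr\,G_z=-\frac14\Lambda'(z)$. At $z=x^i$, the endomorphism $G_z$ is $U'(x^i)$ times the projection on $\partial_i$. Substitute these facts in (\ref{psi}).
\end{proof}

\begin{pro}\label{ProPolynomial}
If each $\Psi_i$ depends on $x^i$ only, then the $\varphi_r$ are restrictions of one polynomial of degree at most $n+2$.
\end{pro}

\begin{proof}
The $\Psi_i$ are linear in the $\varphi_r$ and the $\varphi_r'$, with rational coefficients. Let $\cN$ be the vector space of all smooth tuples $\varphi=(\varphi_1,\ldots,\varphi_n)$, vanishing allowed, that satisfy the hypothesis.

\textit{The space $\cN$ is finite-dimensional.} For $r\neq i$, the coefficient of $\varphi_r'$ in $\Psi_i$ is
\[
\frac{U'(x^i)}{(n-2)\,U'(x^r)}\left[\frac1{n-1}\sum_{j\neq r}\frac1{x^r-x^j}-\frac1{x^r-x^i}\right].
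\]
Given $r$, choose $i\neq r$ so that $1/(x^r-x^i)$ is largest. Since $n\geq3$, this coefficient vanishes nowhere on the box. Suppose that $\varphi\in\cN$, and that all $\varphi_j$ and $\varphi_j'$ vanish at some point of the box. Along the $x^r$-line through that point, $\Psi_i$ is constant, hence zero. This is a regular homogeneous linear differential equation of order one for $\varphi_r$, so $\varphi_r=0$. Thus $\dim\cN\leq2n$.

\textit{It is spanned by monomials.} The coefficients in $\Psi_i$ are homogeneous and translation invariant, and we have
\[
\sum_r\partial_r\Psi_i[\varphi]=\Psi_i[\varphi'],
\qquad
\sum_rx^r\partial_r\Psi_i[\varphi]=\Psi_i[z\varphi']-2\Psi_i[\varphi].
\]
So $\cN$ is stable under $\partial_z$ and $z\partial_z$. Since $\partial_z=[\partial_z,z\partial_z]$, the operator $\partial_z$ is nilpotent on $\cN$. Therefore $\cN$ consists of polynomials, and it is spanned by tuples $(c_1z^d,\ldots,c_nz^d)$.

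\textit{The $c_r$ are equal.} Differentiating $d$ times, we may assume $d=0$, so that $\Lambda=0$. If $c_j\neq c_l$, then $\Phi$ has a simple pole along $x^j=x^l$. There, $k_{jl}$ has a pole of order three, and the other sectional curvatures have poles of order at most two. For $i\neq j,l$, the rational function $\Psi_i$ then has a pole along $x^j=x^l$, contrary to the hypothesis.

\textit{The degree is at most $n+2$.} Otherwise, differentiating, we find that $\varphi=z^{n+3}$ belongs to $\cN$. In that case $\varphi'(z)-\Lambda(z)=(n+3)\,U(z)\,h_2(x,z)$. Hence
\[
\Psi_i=-\tfrac14\varphi''(x^i)+U'(x^i)\,\Theta_i,
\]
where the polynomial $\Theta_i$ is the sum of $\frac{n+3}4h_2(x,x^i)$ and of the bracket in (\ref{Psi}). The polynomial $U'(x^i)\Theta_i$ depends on $x^i$ only and vanishes when $x^j=x^i$, so $\Theta_i=0$. But at $x=(1,0,\ldots,0)$, Equation (\ref{kmonomial}) gives $k_{1j}=-\frac34$ and $k_{jl}=-\frac14$ for $j,l\neq1$, whence
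\[
\Theta_1=\frac{3(n+3)}{4}-\frac{3(n+2)(n-1)}{4(n-2)}+\frac{n+4}{2(n-2)}=\half.
\]
This contradiction ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLC}]
Lemma \ref{LemPsi} and Proposition \ref{ProPolynomial} show that (i) implies (iv). If (iv) holds, then (\ref{kmonomial}) gives $k_{ij}=p_i+p_j$, where $p_i=\gamma\,(x^i+\half\sum_rx^r)+\gamma'$ with constants $\gamma,\gamma'$. So the Weyl tensor vanishes, and the Schouten tensor is diagonal with eigenvalues $p_i$. These satisfy the Codazzi equations $\partial_jp_i=\half(p_j-p_i)\,\partial_j\ell_i$ for $j\neq i$, both sides being $\gamma/2$. This proves (iii). Theorem \ref{ThmRobertson} shows that (iii) implies (ii), and (ii) contains (i).
\end{proof}

\subsection{The three systems of Duval and Valent}

Let $V(z)=\prod_{\nu=0}^n(z-a_\nu)$, with $0<a_0<\cdots<a_n$. In ellipsoidal coordinates, the St\"ackel metrics used for quantization in \cite{DV2} have the form (\ref{LC}). Theorem \ref{ThmLC} determines all the admissible weights; see Table \ref{Table}.

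\begin{table}[ht]
\centering
\setlength{\extrarowheight}{5pt}
\begin{tabular}{|c||c|c|c|}
\hline
 & Jacobi-Moser & Neumann-Uhlenbeck & dual Moser\\[3pt]
\hline\hline
$\varphi_i(z)$ & $-4V(z)/z$ & $-4V(z)$ & $-4zV(z)$\\[3pt]
\hline
degree & not a polynomial & $n+1$ & $n+2$\\[3pt]
\hline
weights & $\lambda=0,1$ & all & all\\[3pt]
\hline
\end{tabular}
\caption{Weights at which integrability is preserved}
\label{Table}
\end{table}

\begin{rmk}
The dual Moser system is defined in \cite{DV2} as the geodesic flow of another metric, $\rg_2$, equal to the round metric multiplied by $\prod_\nu a_\nu/\prod_ix^i$. In the coordinates $1/x^i$, this metric has the form (\ref{LC}) with $\varphi_i(z)=-4z\prod_\nu(z-1/a_\nu)$. Quantization in the conformal class of $\rg_2$ therefore also preserves integrability, at every weight.
\end{rmk}

Finally, when all the variables are coupled, there are no other examples.

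\begin{cor}\label{CorRigid}
Let $n\neq6$ and $\lambda\neq\lambda_\pm$. Consider a St\"ackel system on a conformally flat manifold such that no $\partial_j\rg_{ii}$, $i\neq j$, vanishes anywhere. It is $\cQ_\lambda$-integrable iff, locally and after reparametrizing each coordinate, $\rg$ has the form (\ref{LC}) with all $\varphi_i$ equal to one polynomial of degree at most $n+2$.
\end{cor}

\begin{proof}
Sufficiency follows from Theorem \ref{ThmRobertson}. Conversely, that theorem and (\ref{Key}) give $\partial_i\partial_j\ell_k=0$ for distinct $i,j,k$. So $\gamma_{ki}=\partial_i\ell_k$ depends on $x^k$ and $x^i$ only. We now follow Eisenhart \cite{Eis}.

For $k=i$, Equation (\ref{Eisenhart}) reads $\partial_i\gamma_{ij}=-\gamma_{ij}\gamma_{ji}$. Hence $\gamma_{ji}\,dx^i+\gamma_{ij}\,dx^j=d\log|u|$ with $\partial_i\partial_ju=0$, say $u=u_{ij}(x^i)-u_{ji}(x^j)$. For distinct indices, (\ref{Eisenhart}) reads
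\begin{equation}\label{Triple}
\frac{\gamma_{ij}}{\gamma_{kj}}+\frac{\gamma_{ji}}{\gamma_{ki}}=1.
\end{equation}
Differentiating in $x^k$ shows that $u'_{kj}/u'_{ki}$ is constant. We may thus choose coordinates in which all the $u_{kj}$ are affine. Then $1/\gamma_{ki}=x^i-\chi_{ik}(x^k)$, with affine maps $\chi_{ik}=\chi_{ki}^{-1}$, and (\ref{Triple}) becomes $\chi_{ij}\circ\chi_{jk}=\chi_{ik}$.

Replacing $x^k$ by $\chi_{1k}(x^k)$ for $k\geq2$, we get $\gamma_{ki}=1/(x^i-x^k)$. So $\rg$ has the form (\ref{LC}), and we conclude by the implication from (iii) to (iv) in Theorem \ref{ThmLC}.
\end{proof}

\section{Conclusion and outlook}\label{SecConclusion}

Theorem \ref{ThmGeneral} gives the conditions sought in \cite{DV2}, for arbitrary quadratic systems in dimension at least three. It also explains why the dual Moser system is integrable under two different quantizations. For a conformally flat St\"ackel system, the commutators on half-densities are exactly $-4/(n^2-4)$ times those of Carter. Outside dimension six, both vanish if and only if the Ricci tensor is diagonal in the separating coordinates.

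One question is not settled here: does $\bbK\diamond\bbL$ vanish for \textit{every} pair of Poisson-commuting Killing tensors of a conformally flat metric? We know of no counterexample. The criteria of Theorem \ref{ThmGeneral} hold whatever the answer, and a positive one would remove hypotheses (a) and (b) from Theorem \ref{ThmVanishing}. In Riemannian signature, a counterexample would have to be a non-St\"ackel system whose Hamiltonian has a linear first integral that does not preserve the system.

\begin{thebibliography}{99}

\bibitem{BCR}
S. Benenti, C. Chanu, G. Rastelli,
\textit{Remarks on the connection between the additive separation of the Hamilton-Jacobi equation and the multiplicative separation of the Schr\"odinger equation. II. First integrals and symmetry operators},
J. Math. Phys. \textbf{43} (2002) 5223--5253.

\bibitem{BDSS}
M. B{\l}aszak, Z. Doma\'nski, A. Sergyeyev, B.M. Szablikowski,
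\textit{Integrable quantum St\"ackel systems},
Phys. Lett. A \textbf{377} (2013) 2564--2572; arXiv:1305.5686.

\bibitem{Boc}
M. B\^ocher,
\textsl{\"Uber die Reihenentwickelungen der Potentialtheorie},
Teubner (1894).

\bibitem{Car}
B. Carter,
\textit{Killing tensor quantum numbers and conserved currents in curved space},
Phys. Rev. D \textbf{16} (1977) 3395--3414.

\bibitem{CCM}
M. Chanachowicz, C. Chanu, R.G. McLenaghan,
\textit{R-separation of variables for the conformally invariant Laplace equation},
arXiv:0708.2163.

\bibitem{DLO}
C. Duval, P. Lecomte, V. Ovsienko,
\textit{Conformally equivariant quantization: existence and uniqueness},
Ann. Inst. Fourier \textbf{49} (1999) 1999--2029.

\bibitem{DO}
C. Duval, V. Ovsienko,
\textit{Conformally equivariant quantum Hamiltonians},
Selecta Math. (N.S.) \textbf{7} (2001) 291--320; arXiv:math/9801122.

\bibitem{DV1}
C. Duval, G. Valent,
\textit{Quantum integrability of quadratic Killing tensors},
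J. Math. Phys. \textbf{46} (2005) 053516.

\bibitem{DV2}
C. Duval, G. Valent,
\textit{A new integrable system on the sphere and conformally equivariant quantization},
arXiv:1007.2755.

\bibitem{Eas}
M. Eastwood,
\textit{Higher symmetries of the Laplacian},
Ann. of Math. \textbf{161} (2005) 1645--1665; arXiv:hep-th/0206233.

\bibitem{Eis}
L.P. Eisenhart,
\textit{Separable systems of St\"ackel},
Ann. of Math. \textbf{35} (1934) 284--305.

\bibitem{JM}
E. Joung, K. Mkrtchyan,
\textit{Notes on higher-spin algebras: minimal representations and structure constants},
JHEP \textbf{05} (2014) 103.

\bibitem{KM}
J.M. Kress, V.S. Matveev,
\textit{Self-adjoint quantization of St\"ackel integrable systems},
arXiv:2501.18082.

\bibitem{LC}
T. Levi-Civita,
\textit{Sulle trasformazioni delle equazioni dinamiche},
Ann. Mat. Ser. 2a \textbf{24} (1896) 255--300.

\bibitem{Mic}
J.-P. Michel,
\textit{Higher symmetries of the Laplacian via quantization},
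Ann. Inst. Fourier \textbf{64} (2014) 1581--1609.

\bibitem{MRS}
J.-P. Michel, F. Radoux, J. \v{S}ilhan,
\textit{Second order symmetries of the conformal Laplacian},
SIGMA \textbf{10} (2014) 016; arXiv:1308.1046.

\bibitem{Rob}
H.P. Robertson,
\textit{Bemerkung \"uber separierbare Systeme in der Wellenmechanik},
Math. Ann. \textbf{98} (1927) 749--752.

\end{thebibliography}

\end{document}
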